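# A short construction of the moduli space of Higgs bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Fan's theorem that the gauge quotient of the space of polystable Higgs bundles on a closed Riemann surface is a normal complex space. We also recover the quadratic local models and the comparison with the algebraic moduli space. One linear estimate shows that morphisms and degree-zero subobjects in a Kuranishi slice are parallel. This replaces the Yang–Mills–Higgs flow and all moment map analysis on the slice. Normality follows from a direct dimension count.

## 1. Introduction

Let $X$ be a closed connected Riemann surface of genus $g\ge2$ with Kähler form $\omega$. Let $E$ be a smooth Hermitian bundle on $X$ of rank $r$ and degree $0$. We record a Higgs structure $(A,\Phi)$ on $E$ by the operator $D''=\bar\partial_A+\Phi$, which satisfies $(D'')^2=0$.

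Let $\mathcal B\supset\mathcal B^{ss}\supset\mathcal B^{ps}$ be the spaces of all, semistable and polystable Higgs structures, with the $C^\infty$ topology. Put $\mathcal G=\operatorname{Aut}(E)$, and give
$$\mathcal M=\mathcal B^{ps}/\mathcal G$$
the quotient topology. Let $\mathcal M_{alg}$ be the analytification of the algebraic moduli space of semistable Higgs bundles of rank $r$ and degree $0$. As in [Fan], all complex spaces carry their reduced structure.

**Theorem** ([Fan, Theorems A–C]).

**(A)** *$\mathcal M$ is a normal complex space. It is Hausdorff and second countable.*

**(B)** *Let $D''\in\mathcal B$ satisfy Hitchin's equation $F_A+[\Phi,\Phi^*]=0$, and let $G\subset\mathcal G$ be its stabilizer. Let $V$ be the space of $D''$-harmonic $\operatorname{End}E$-valued $1$-forms, and let $H$ denote harmonic projection. Then*
$$\Omega(x,y)=\int_X\operatorname{tr}(x\wedge y)$$
*is a complex symplectic form on $V$. The group $G$ is reductive and acts on $V$ with moment map*
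$$\nu(x)=\tfrac12H[x,x]=H(x\wedge x).$$
*A neighbourhood of $[D'']$ in $\mathcal M$ is biholomorphic to a neighbourhood of $[0]$ in the affine quotient $\nu^{-1}(0)/\!/G$.*

**(C)** *The natural bijection $i:\mathcal M\to\mathcal M_{alg}$ is a biholomorphism.*

### Previous work

Hitchin [Hi] constructed the stable locus analytically. Nitsure [Ni] and Simpson [S3, S4] constructed $\mathcal M_{alg}$, and Simpson proved its normality and described its local structure.

The main difficulty in an analytic construction is to match polystable Higgs bundles in a slice with closed $G$-orbits. I know of three earlier treatments.

- Fan [Fan] perturbs the slice and uses Wilkin's theorems [Wi] on the convergence, continuity and limits of the Yang–Mills–Higgs flow. He imports normality from Simpson's normality theorem through Luna's slice theorem. His proof of (C) also uses properness of the Hitchin map and a codimension bound of Faltings.
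- Buchdahl and Schumacher [BS1, BS2] treat vector bundles without Higgs field on compact Kähler manifolds of any dimension. They avoid the Yang–Mills flow, but the harder direction of the matching takes three sections of analysis [BS1, §§6–8].
- Cao [Cao] extends the theorem to $\mathrm{SL}_r$-Higgs bundles on a varying curve. He uses an equivariant Moser argument and estimates for a moment map flow.

### What is new

The theorem is Fan's, and the contribution here is the proof.

The main step is Lemma 3: a degree-zero Higgs subbundle of a small deformation in the slice is already a direct summand of the central Higgs bundle. We obtain it by applying one Poincaré inequality (Lemma 1) to the determinant line of the subbundle. The same inequality controls morphisms and shows that $\mathcal M$ is Hausdorff. The matching of orbits then reduces to block triangular matrices (Proposition 6).

Normality is proved directly in Section 6. The proofs of (A) and (B) use no gauge-theoretic flow, perturbed slice, Uhlenbeck compactness, Luna slice or algebraic moduli space. They also do not use the homeomorphism between $\mathcal M$ and the unitary gauge quotient.

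Several ingredients are borrowed.

- For vector bundles, results corresponding to Corollary 2 and Proposition 6 are in [BS1, §4 and Theorems 2–4].
- Passing from a subbundle to its determinant line is a classical device in stability arguments [NS, Ko].
- The quadratic form of the obstruction goes back to [GM, S2]; see also [Fan, §5].
- The dimension count is in the style of [CB1], and normality of quiver quotients in general is proved in [CB2]. We use neither result.
- Section 7 uses classifying maps in both directions, as does [Cao].

## 2. Standard facts

We use Sobolev multiplication, elliptic regularity, the holomorphic implicit function theorem, the Koszul–Malgrange integrability theorem and Serre's normality criterion. We also use that normal varieties have normal analytifications. The remaining inputs are listed below.

Write $A^k(F)$ for the smooth complex $k$-forms with values in $F$. Given $D''\in\mathcal B$, the Higgs structures on $E$ are the operators $D''+a$ with $a\in A^1(\operatorname{End}E)$ and $D''a+a\wedge a=0$. We denote the corresponding Higgs bundle by $E_a$.

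**(F1) Hodge theory** [S2, §§1–2]. Call a Hermitian Higgs bundle $F$ *harmonic* if it satisfies Hitchin's equation, and put $D'=\partial_A+\Phi^*$. Duals, tensor products and exterior powers of harmonic bundles are harmonic, and $D'$ and $D''$ obey the Leibniz rule. The Kähler identities
$$(D'')^*=-\sqrt{-1}\,[\Lambda,D'],\qquad (D')^*=\sqrt{-1}\,[\Lambda,D'']$$
hold, and $D'$ and $D''$ have the same Laplacian $\Delta$. Write $\mathbf H^k$, $H$ and $\Gamma$ for its harmonic spaces, harmonic projection and Green operator. Consequently:

- $D'$ and $D''$ kill harmonic forms, $HD'=HD''=0$, and $\mathbf H^2=\mathbf H^0\omega$.
- A section with $D''s=0$ has $D's=0$. Separating types gives $d_As=0$, so $|s|$ is constant.
- On $1$-forms, $\ker (D'')^*=\ker D'$. Also $(D'')^*A^2=D'A^0$, so $A^1=\mathbf H^1\oplus D''A^0\oplus D'A^0$.

**(F2) The Hitchin–Simpson theorem** [Hi, S1]. A point of $\mathcal B$ is polystable if and only if its $\mathcal G$-orbit contains a solution of Hitchin's equation.

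**(F3) Jordan–Hölder filtrations** [Ni]. A semistable $D''$ has a filtration $0=F_0\subset\dots\subset F_l=E$ by degree-zero Higgs subbundles with stable quotients. The isomorphism class of $\bigoplus F_j/F_{j-1}$ does not depend on the filtration. This defines a map $\operatorname{gr}:\mathcal B^{ss}\to\mathcal M$.

Let $p_j$ be the orthogonal projection onto $F_j\cap F_{j-1}^\perp$, and put
$$h_t=\sum_j t^{-j}p_j\qquad(0<t\le1).\tag{1}$$
The operator $D''$ is block upper triangular, and conjugation by $h_t$ multiplies its $(i,j)$ block by $t^{j-i}$. So, as $t\to0$, $h_tD''h_t^{-1}$ converges to a representative of $\operatorname{gr}(D'')$.

**(F4) Finite-dimensional quotients.** Let a compact group $K$ act unitarily on a finite-dimensional space $V$, and let $G=K^{\mathbb C}$. Let $Q\subset V$ be a $G$-invariant algebraic subset, with quotient map $\pi:Q\to Q/\!/G$.

- (a) Each fibre of $\pi$ contains exactly one closed orbit, and this orbit lies in the closure of every orbit in the fibre. Let $Q_{\min}$ be the set of points of minimal norm in their fibre. Such points have closed orbits, and $Q_{\min}/K\to Q/\!/G$ is a homeomorphism in the classical topology [KN, Ne, Sch].
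- (b) A map $f$ from an open subset of $Q/\!/G$ to a complex space is holomorphic if $f\circ\pi$ is. The same holds for any good quotient of a reduced finite-type scheme by a reductive group [S3, Proposition 5.5].

**(F5) The algebraic moduli space**, used only for (C). The points of $\mathcal M_{alg}$ are the isomorphism classes of polystable Higgs bundles. Every holomorphic family of semistable Higgs bundles over a complex space $T$ defines a holomorphic map $T\to\mathcal M_{alg}$, by taking graded objects [S3, Corollary 5.6 and the remark following it]. By construction, there is an algebraic family for which this map is a good quotient by a reductive group [Ni; S3, Theorem 4.7].

## 3. Morphisms and subbundles are parallel

**Lemma 1.** *For each harmonic bundle $F$ there is $\delta>0$ with the following property. Let $c\in A^1(\operatorname{End}F)$ satisfy $D'c=0$ and $\sup|c|<\delta$. Then every $s\in A^0(F)$ with $D''s+cs=0$ satisfies $D''s=0$.*

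*Proof.* Write $s=s_0+s_1$ with $s_0=Hs$. Since $D'(cs_0)=0$, the form $cs_0$ is orthogonal to the image of $D''$. Pair the equation $D''s_1=-cs_0-cs_1$ with $D''s_1$:
$$\|D''s_1\|_{L^2}^2=-\langle cs_1,D''s_1\rangle\le C\sup|c|\,\|D''s_1\|_{L^2}^2 .$$
Here $C$ is the constant in the Poincaré inequality $\|s_1\|_{L^2}\le C\|D''s_1\|_{L^2}$ on $(\mathbf H^0)^\perp$. Take $\delta=1/C$. ∎

Now let $(E,D'')$ be harmonic. Define its endomorphism algebra and its slice by
$$R=\mathbf H^0(\operatorname{End}E),\qquad S=\{a\in A^1(\operatorname{End}E): D''a+a\wedge a=0,\ D'a=0\}.$$

By (F1), $R$ consists of the endomorphisms commuting with $d_A$, $\Phi$ and $\Phi^*$. So $R$ is closed under adjoints and acts faithfully on each fibre. It is therefore a product of matrix algebras, and the stabilizer $G=R^\times$ is the complexification of its unitary subgroup $K$.

Left and right multiplication by elements of $R$ commute with $D'$, $D''$ and $\Lambda$. Hence they commute with $(D'')^*$, $H$ and $\Gamma$.

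**Corollary 2.** *Let $E$ and $\tilde E$ be harmonic, with slices $S$ and $\tilde S$. If $a\in S$ and $\tilde a\in\tilde S$ are sufficiently $C^0$-small, then every morphism $f:E_a\to\tilde E_{\tilde a}$ satisfies $D''f=0$ and $fa=\tilde af$.*

*Proof.* The morphism equation is $D''f+\tilde af-fa=0$. Apply Lemma 1 to $\operatorname{Hom}(E,\tilde E)$ with $c(f)=\tilde af-fa$. ∎

**Lemma 3.** *Let $a\in S$ be sufficiently $C^0$-small, and let $F\subset E_a$ be a Higgs subbundle with $\deg F\ge0$. Then $\deg F=0$, and the orthogonal projection onto $F$ belongs to $R$. In particular, $E_a$ is semistable.*

*Proof.* Suppose not. Then there are $a_n\in S$ tending to $0$ in $C^0$, and Higgs subbundles $F_n\subset E_{a_n}$ of a fixed rank $k\ge1$ and degrees $d_n\ge0$, for which the conclusion fails.

Fix $z\in X$. The Higgs line bundle $L_n=\det F_n\otimes\mathcal O(-d_nz)$ has degree zero. It has a nonzero morphism
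$$s_n:L_n\longrightarrow\det F_n\subset\textstyle\bigwedge^kE_{a_n},$$
which vanishes at $z$ if $d_n>0$.

We may write $L_n=(X\times\mathbb C,\ \bar\partial+\gamma_n)$, where $\gamma_n$ is a harmonic scalar $1$-form. Since the Jacobian is compact, the forms $\gamma_n^{0,1}$ can be chosen bounded. The forms $\gamma_n^{1,0}=\operatorname{tr}\big((\Phi+a_n^{1,0})|_{F_n}\big)$ are bounded as well. Pass to a subsequence with $\gamma_n\to\gamma$. The Higgs line bundle $L=(X\times\mathbb C,\ \bar\partial+\gamma)$ is harmonic for the constant metric.

Regard $s_n$ as a section of the fixed harmonic bundle $\operatorname{Hom}(L,\bigwedge^kE)$. It satisfies
$$D''s_n+c_ns_n=0,\qquad c_n=\rho(a_n)-(\gamma_n-\gamma),$$
where $\rho$ is the action of $\operatorname{End}E$ on $\bigwedge^kE$ by derivations. We have
$$D'c_n=\rho(D'a_n)-\partial(\gamma_n-\gamma)=0,$$
and $c_n\to0$ in $C^0$. For large $n$, Lemma 1 and (F1) give $D''s_n=D's_n=0$.

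Thus $s_n$ vanishes nowhere, so $d_n=0$. Moreover, its image $\det F_n$ is preserved by the unperturbed operators $D''$ and $D'$. For a local frame $e_1,\dots,e_k$ of $F_n$, the Leibniz rule gives
$$0=D''(e_1\wedge\dots\wedge e_k)\wedge e_j=\pm\, e_1\wedge\dots\wedge e_k\wedge D''e_j .$$
So $D''$ preserves $F_n$, and likewise $D'$ does.

Separating types, $F_n$ is preserved by $d_A$, $\Phi$ and $\Phi^*$, and hence so is $F_n^\perp$. The orthogonal projection onto $F_n$ therefore lies in $R$. This is a contradiction. ∎

## 4. The Kuranishi slice

This section is standard; we include the proofs. Keep the harmonic structure $D''$, and put
$$V=\mathbf H^1(\operatorname{End}E),\qquad \nu(x)=H(x\wedge x),\qquad Q=\nu^{-1}(0).$$
The group $G$ acts on $V$ by conjugation. It preserves $\Omega$, and $\nu$ is equivariant.

### The moment map

The form $\Omega$ is skew and nondegenerate on $A^1(\operatorname{End}E)$. By Stokes' theorem, $V$ is $\Omega$-orthogonal to $D''A^0\oplus D'A^0$. Hence $\Omega$ is nondegenerate on $V$.

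Integration of the trace identifies $\mathbf H^2=R\omega$ with the dual of $R=\operatorname{Lie}G$. Since $x\wedge x-\nu(x)$ is $D''$-exact, the component of $\nu$ along $\xi\in R$ is
$$\nu_\xi(x)=\int_X\operatorname{tr}(\xi\,x\wedge x)=\tfrac12\Omega([\xi,x],x),\qquad\text{and}\qquad (d\nu_\xi)_x=\Omega([\xi,x],\cdot).\tag{2}$$
So $\nu$ is a moment map.

### Parametrizing the slice

Let $\|\cdot\|$ be the Sobolev $L^2_2$ norm, which dominates the $C^0$ norm. Put $P=(D'')^*\Gamma$ on $2$-forms. This operator gains one derivative, and $\|P(a\wedge b)\|\le C\|a\|\|b\|$ for some $C$.

Fix $\varepsilon<1/(2C)$ so small that Lemma 3, and Corollary 2 with $\tilde E=E$, apply to all elements of $S$ of norm less than $\varepsilon$. Define
$$\kappa(a)=a+P(a\wedge a).$$
For $f\in R$ and $c=fa-bf$, we have
$$f\kappa(a)-\kappa(b)f=c+P(c\wedge a+b\wedge c).$$
If $\|a\|,\|b\|<\varepsilon$, the last term has norm at most $2C\varepsilon\|c\|$. Therefore
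$$fa=bf\iff f\kappa(a)=\kappa(b)f\qquad(f\in R,\ \ \|a\|,\|b\|<\varepsilon).\tag{3}$$
Taking $f=1$ shows that $\kappa$ is injective on the $\varepsilon$-ball.

Let $B\subset V$ be a small open ball about $0$ for the $L^2$ norm. The inverse function theorem gives a holomorphic map $\theta$ from $B$ to the $\varepsilon$-ball with $\kappa(\theta(x))=x$, that is,
$$\theta(x)=x-P(\theta(x)\wedge\theta(x)).$$
By induction on $k$, this equation shows that $\theta$ is holomorphic into every $L^2_k$. It also shows that $a=\theta(x)$ has the form $x+D'v$, so $Ha=x$ and $D'a=0$.

On $2$-forms $D''P=1-H$, so $D''a+a\wedge a=H(a\wedge a)$. Also
$$a\wedge a-x\wedge x=D'v\wedge a+x\wedge D'v=D'(va-xv).$$
Applying $H$ gives
$$D''\theta(x)+\theta(x)\wedge\theta(x)=\nu(x).\tag{4}$$
Put $Z=Q\cap B$. For $x\in Z$ we have $\theta(x)\in S$, and we write $E(x)=E_{\theta(x)}$.

### Gauge fixing

We identify $D''+b\in\mathcal B$ with $b$.

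**Lemma 4.** *If $B$ is small enough, there are an open set $W\subset\mathcal B$ containing $\theta(Z)$ and a map $\sigma:W\to Z$ such that*
$$\sigma\circ\theta=\mathrm{id}_Z,\qquad E_b\cong E(\sigma(b))\quad(b\in W).$$
*The map $\sigma$ is the restriction of a holomorphic $V$-valued map on an open set of $L^2_2$ forms.*

*Proof.* Let $h=1+u$, with $u\in L^2_3\cap R^\perp$ small. Consider the equation
$$(D'')^*(h^{-1}D''h+h^{-1}bh)=0\quad\text{in }L^2_1\cap R^\perp .$$
Its derivative in $u$ at $(u,b)=(0,0)$ is the isomorphism $\Delta$. So it has a unique small solution $u(b)$, holomorphic for $b$ in an $L^2_2$-neighbourhood $\mathcal N$ of $0$. By uniqueness, $u(b)=0$ when $D'b=0$.

Put $a(b)=h^{-1}D''h+h^{-1}bh$ and $\sigma(b)=Ha(b)$. Shrink $\mathcal N$ so that $\|a(b)\|<\varepsilon$. Then shrink $B$ so that $\theta(B)\subset\mathcal N$. Let
$$W=\{b\in\mathcal N\cap\mathcal B:\sigma(b)\in B\}.$$
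Then $\theta(Z)\subset W$ and $\sigma\circ\theta=\mathrm{id}_Z$.

For $b\in W$, the form $a=a(b)$ satisfies $D''a+a\wedge a=0$ and $(D'')^*a=0$. By the Hodge decomposition,
$$\kappa(a)=a-PD''a=Ha=\sigma(b).$$
Hence $a=\theta(\sigma(b))$. In particular $a$ is smooth, and $\sigma(b)\in Z$ by (4). Finally, $h$ is smooth by elliptic regularity applied to $D''h=ha-bh$. ∎

## 5. The complex structure

**Lemma 5.** *$\mathcal M$ is Hausdorff and second countable.*

*Proof.* The space $\mathcal B^{ps}$ is metrizable and separable, and the quotient map to $\mathcal M$ is open. So it suffices to show that the isomorphism relation on $\mathcal B^{ps}$ is closed.

Take two convergent sequences in $\mathcal B^{ps}$ whose $n$-th terms are isomorphic for every $n$. By (F2), after applying a fixed gauge transformation to each sequence, we may assume that the limits $E$ and $\tilde E$ are harmonic.

Lemma 4, applied at each limit, gives $a_n\to0$ in $S$ and $\tilde a_n\to0$ in $\tilde S$, together with isomorphisms $f_n:E_{a_n}\to\tilde E_{\tilde a_n}$. By Corollary 2, for large $n$ the map $f_n$ is also an isomorphism of Higgs bundles $E\to\tilde E$. ∎

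**Proposition 6.** *Let $x,y\in Z$.*

1. *$\operatorname{Hom}(E(x),E(y))=\{f\in R:fx=yf\}$. In particular, $E(x)\cong E(y)$ if and only if $y\in Gx$.*
2. *$E(x)$ is semistable, and some $x'\in Z\cap\overline{Gx}$ satisfies $E(x')\cong\operatorname{gr}E(x)$.*
3. *$E(x)$ is polystable if and only if $Gx$ is closed.*

*Proof.* Part 1 follows from Corollary 2 and (3).

For part 2, Lemma 3 shows that $E(x)$ is semistable. It also shows that the projections $p_j$ attached to a Jordan–Hölder filtration of $E(x)$ lie in $R$. So the elements $h_t$ in (1) lie in $G$.

Both $D''$ and $D''+\theta(x)$ preserve the filtration, so $\theta(x)$ is block upper triangular. The same then holds for $x=H\theta(x)$. Hence
$$x_t:=h_txh_t^{-1}=\sum_{i\le j}t^{j-i}p_ixp_j\ \longrightarrow\ x':=\sum_jp_jxp_j\qquad(t\to0).$$
The blocks are mutually orthogonal, so $x_t$ and $x'$ have $L^2$ norm at most that of $x$. They therefore lie in $Z$. By (3),
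$$D''+\theta(x_t)=h_t(D''+\theta(x))h_t^{-1}.$$
Letting $t\to0$ and using (F3) gives $E(x')\cong\operatorname{gr}E(x)$.

For part 3, suppose first that $Gx$ is closed. Then $x'\in Gx$, so $E(x)\cong E(x')$ is polystable.

Conversely, suppose that $E(x)$ is polystable. Choose $y\in Q_{\min}$ in the fibre of $\pi:Q\to Q/\!/G$ through $x$. Then $y\in Z$ and $Gy$ is closed, so $E(y)$ is polystable. By (F4a), there are $x_n\in Gx\cap Z$ with $x_n\to y$. The constant sequence $[E(x_n)]=[E(x)]$ then converges to $[E(y)]$ in $\mathcal M$. Lemma 5 gives $E(x)\cong E(y)$, and part 1 shows that $Gx=Gy$ is closed. ∎

### Charts

Put $Z_{\min}=Z\cap Q_{\min}$ and $O=\pi(Z)$. Since $B$ is a ball about $0$, we have $O=\pi(Z_{\min})$. By (F4a), $O$ is open in $Q/\!/G$ and homeomorphic to $Z_{\min}/K$. By Proposition 6, the formula
$$\varphi(\pi(x))=[E(x)]\qquad(x\in Z_{\min})$$
defines a continuous injection $\varphi:O\to\mathcal M$. It sends $[0]$ to $[D'']$.

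For any $x\in Z$, the point $x'$ of Proposition 6 lies in the closed orbit of the fibre through $x$. Hence $\varphi(\pi(x))=\operatorname{gr}E(x)$. By Lemma 4, it follows that $W\subset\mathcal B^{ss}$ and
$$\operatorname{gr}=\varphi\circ\pi\circ\sigma\quad\text{on }W.\tag{5}$$

Let $O'\subset O$ be open. By (5) and $\sigma\circ\theta=\mathrm{id}$, the set $\varphi(O')$ is the image in $\mathcal M$ of the open subset $\mathcal B^{ps}\cap(\pi\circ\sigma)^{-1}(O')$ of $\mathcal B^{ps}$. So $\varphi(O')$ is open, and **$\varphi$ is an open embedding**. By (F2), these charts cover $\mathcal M$.

### Transition maps

Let $T$ be a complex space. Call $\beta:T\to\mathcal B$ *holomorphic* if, for local embeddings $T\subset\mathbb C^n$, it extends locally to a family of operators $D''+b(t)$ with $b$ jointly smooth and holomorphic in $t$. The extension need not take values in $\mathcal B$. Such a family is holomorphic into every $L^2_k$. The map $\theta|_Z$ is an example.

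**Lemma 7.**

1. *If $\beta:T\to\mathcal B^{ss}$ is holomorphic, then $\varphi^{-1}\circ\operatorname{gr}\circ\beta$ has open domain and is holomorphic.*
2. *A map $f$ from an open set $O'\subset O$ to a complex space is holomorphic if $f\circ\pi$ is holomorphic on $Z\cap\pi^{-1}(O')$.*

*Proof.* For part 1, suppose that $\operatorname{gr}\beta(t_0)=[E(x)]$ with $x\in Z_{\min}$. By (F3), the closure of the $\mathcal G$-orbit of $\beta(t_0)$ contains $\theta(x)$, which lies in the open set $W$. So there is a fixed $h\in\mathcal G$ with $h\cdot\beta(t)\in W$ for all $t$ near $t_0$. By (5), the map in question equals $t\mapsto\pi(\sigma(h\cdot\beta(t)))$ near $t_0$. This is holomorphic by Lemma 4.

For part 2, every orbit in $\pi^{-1}(O)$ has a point of $Z_{\min}$ in its closure, and therefore meets the open set $Z\subset Q$. So the $G$-invariant map $f\circ\pi$ is holomorphic on all of $\pi^{-1}(O')$. Now apply (F4b). ∎

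For two charts $\varphi_1$ and $\varphi_2$, we have
$$(\varphi_2^{-1}\circ\varphi_1)\circ\pi_1=\varphi_2^{-1}\circ\operatorname{gr}\circ\,\theta_1$$
on the relevant open subset of $Z_1$. The right side is holomorphic by part 1 of Lemma 7. So $\varphi_2^{-1}\circ\varphi_1$ is holomorphic by part 2.

Thus $\mathcal M$ is a complex space with the local models stated in (B). This proves (B), and all of (A) except normality.

## 6. Normality

**Proposition 8.** *The cone $Q$ is a normal variety.*

*Proof.* Let $R_0\subset R$ be the trace-free part, and put $m=\dim R_0$ and $\dim V=2N$. If $m=0$, then $Q=V$. So assume $m>0$, which forces $r\ge2$.

By (2), $Q$ is cut out by the $m$ equations $\nu_\xi=0$, with $\xi$ running through a basis of $R_0$. Their differentials are independent at every point of $Q$ outside the closed set
$$\Sigma=\{x\in Q:[\xi,x]=0\text{ for some }\xi\in R_0\setminus\{0\}\}.$$
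It suffices to prove
$$\dim\Sigma\le 2N-m-2.\tag{6}$$
Indeed, every component of $Q$ has dimension at least $2N-m$. So (6) shows that the equations define a complete intersection that is smooth in codimension one. Such a scheme is normal by Serre's criterion. It is also connected, being a cone, and hence irreducible.

*Step 1: an invariant Lagrangian.* Write $R=\prod_i M_{n_i}(\mathbb C)$. Correspondingly, $E=\bigoplus_i E^{(i)}\otimes\mathbb C^{n_i}$, where the $E^{(i)}$ are harmonic bundles of ranks $r_i$ and $\dim\mathbf H^0(\operatorname{Hom}(E^{(j)},E^{(i)}))=\delta_{ij}$. Then
$$V=\bigoplus_{i,j}V_{ij}\otimes\operatorname{Hom}(\mathbb C^{n_j},\mathbb C^{n_i}),\qquad V_{ij}=\mathbf H^1(\operatorname{Hom}(E^{(j)},E^{(i)})).$$
The complex $(A^\bullet(F),D'')$ has Euler characteristic $\chi(F)-\chi(F\otimes K_X)=(2-2g)\operatorname{rk}F$. Since $\mathbf H^2\cong\mathbf H^0$, this gives
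$$\dim V_{ij}=2\delta_{ij}+2(g-1)r_ir_j .$$

The form $\Omega$ pairs $V_{ij}$ perfectly with $V_{ji}$, and is symplectic on $V_{ii}$. Choose a Lagrangian $U_{ii}\subset V_{ii}$. For $i<j$, choose a half-dimensional subspace $U_{ij}\subset V_{ij}$, and let $U_{ji}\subset V_{ji}$ be its annihilator. Then
$$U=\bigoplus_{i,j} U_{ij}\otimes\operatorname{Hom}(\mathbb C^{n_j},\mathbb C^{n_i})$$
is a $G$-invariant Lagrangian in $V$. Put $Y=V/U$ and fix $z\in X$. Comparing multiplicities gives isomorphisms of $G$-modules
$$Y\cong R\oplus\operatorname{End}(E|_z)^{\oplus(g-1)},\qquad V\cong Y\oplus Y.\tag{7}$$

*Step 2: stabilizers in $Y$.* Let $C_e$ be the set of $\xi\in R_0\setminus\{0\}$ whose $G$-orbit has dimension $\dim[\xi,R]=e$. The characteristic polynomial of $\xi$ on $E|_z$ has $r-1$ free coefficients. By Jordan form, each polynomial arises from finitely many $G$-orbits. Hence
$$\dim C_e\le e+r-1 .$$

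The centralizer of a non-scalar $r\times r$ matrix has dimension at most $(r-1)^2+1$. Indeed, by Jordan form this dimension is a sum of squares of at least two positive integers with total $r$. The centralizer thus has codimension at least $2(r-1)$. By (7), each $\xi\in C_e$ satisfies
$$\operatorname{rank}(\xi:Y\to Y)\ge e+2(g-1)(r-1).\tag{8}$$

Let $I=\{(\xi,y)\in(R_0\setminus\{0\})\times Y:\xi\cdot y=0\}$. Projecting to $\xi$ and using the last two displays, we get
$$\dim I\le N-(2g-3)(r-1).$$
For $k\ge1$, let $Y_k$ be the set of $y\in Y$ whose annihilator in $R_0$ has dimension $k$. Projecting $I$ to $y$ gives
$$\dim Y_k+k\le N-(2g-3)(r-1).\tag{9}$$

*Step 3: the fibres of $Q\to Y$.* Let $x\in Q$ map to $y\in Y_k$. Since $U$ is invariant and isotropic, (2) gives
$$\nu_\xi(x+u)=\Omega([\xi,x],u)\qquad(u\in U).$$
This linear form in $u$ vanishes identically exactly when $[\xi,x]\in U$, that is, when $\xi\cdot y=0$. So the fibre of $Q$ over $y$ is an affine space of dimension $N-(m-k)$. The set $\Sigma$ lies over $\bigcup_{k\ge1}Y_k$. By (9),
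$$\dim\Sigma\le 2N-m-(2g-3)(r-1).$$
This proves (6) unless $g=r=2$.

*Step 4: the case $g=r=2$.* Here $R$ is $\mathbb C^2$ or $M_2(\mathbb C)$. In both cases, every nonzero $\xi\in R_0$ has $e=m-1$. By (7) and (8), its kernel on $V$ has codimension at least $2(e+2)=2m+2$. Taking the union of these kernels over $\mathbb P(R_0)$ gives
$$\dim\Sigma\le(m-1)+2N-(2m+2)=2N-m-3 .$$
So (6) holds in this case too. ∎

The ring of invariants of an integrally closed domain is integrally closed. So $Q/\!/G$ is normal, and so is its analytification. The charts of Section 5 now show that $\mathcal M$ is normal. This completes the proof of (A).

## 7. Comparison with the algebraic moduli space

**The map $i$ is holomorphic.** Fix a chart. On the pullback of $E$ to $X\times B$, consider the operator
$$\bar\partial_A+\theta(x)^{0,1}+\bar\partial_x .$$
It squares to zero, because $\dim X=1$ and $\theta$ is holomorphic. So it defines a holomorphic vector bundle on $X\times B$.

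Take a local holomorphic frame of this bundle and a local coordinate $w$ on $X$. The entries of $\Phi+\theta(x)^{1,0}$ are then smooth functions of $(w,x)$. They are holomorphic in $x$, and by (4) they are holomorphic in $w$ when $x\in Z$. Their Cauchy integrals in $w$ over a small circle are holomorphic in $(w,x)$, and agree with them for $x\in Z$.

So the $E(x)$ form a holomorphic family of semistable Higgs bundles over $Z$. By (F5), its classifying map $i\circ\varphi\circ\pi|_Z$ is holomorphic. Part 2 of Lemma 7 shows that $i\circ\varphi$ is holomorphic.

**The map $i^{-1}$ is holomorphic.** Let $q:T\to\mathcal M_{alg}$ be the good quotient in (F5), with $T$ given its reduced structure. Let $\mathcal V$ be the family over $T$, and fix $t_0\in T$.

Choose a finite cover of $X$ by small discs $X_\alpha$ and a neighbourhood $T'$ of $t_0$, such that $\mathcal V$ is trivial over each $X_\alpha\times T'$. Over these sets, choose isomorphisms of holomorphic vector bundles
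$$\tau_\alpha:\operatorname{pr}_X^*\mathcal V_{t_0}\to\mathcal V$$
that equal the identity at $t_0$. Let $(\chi_\alpha)$ be a partition of unity subordinate to the cover. Then $\tau=\sum\chi_\alpha\tau_\alpha$ is the identity at $t_0$, so it is invertible for $t$ near $t_0$.

Identify $\mathcal V_{t_0}$ smoothly with $E$, and pull back the Higgs structures by $\tau$. This gives a map $\beta$ from a neighbourhood of $t_0$ to $\mathcal B^{ss}$. Locally, the coefficients of $\beta$ are built from holomorphic functions on $X\times T$ and smooth functions on $X$, using sums, products, inverses and derivatives along $X$. So they extend locally to an ambient $\mathbb C^n\supset T'$, smoothly and holomorphically in $t$. A partition of unity on $X$ patches these extensions, so $\beta$ is holomorphic.

By part 1 of Lemma 7, $i^{-1}\circ q=\operatorname{gr}\circ\beta$ is holomorphic near $t_0$. By (F4b), $i^{-1}$ is holomorphic. This proves (C). ∎

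**Remark (other degrees).** The proof applies when $E$ has any degree $d$. Hitchin's equation then has a constant central term, and degree-zero subbundles are replaced by subbundles of slope $d/r$. Outside Lemma 3, we apply Hodge theory only to bundles of homomorphisms between solutions of equal slope, and these are still harmonic.

In Lemma 3, replace $\bigwedge^kE$ by the harmonic bundle $(\bigwedge^kE)^{\otimes r}\otimes(\det E)^{-k}$. Replace $\det F_n$ by the line subbundle $(\det F_n)^{r}\otimes(\det E_{a_n})^{-k}$, which has degree $r\deg F_n-kd\ge0$. This line is preserved by $D'$ and $D''$ exactly when $\det F_n$ is. The rest of the argument is unchanged.
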